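\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\berg}{\tilde{\mathcal{B}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\one}{\mathbf{1}}

\title[Tropical vertices of the set of nearest ultrametrics]{Characterizing, counting and listing the tropical vertices of the set of L-infinity nearest ultrametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ultrametrics that best fit a dissimilarity map in the $l^\infty$-norm form a tropical polytope. Bernstein found a finite superset of its vertices, and Yu showed that the containment can be strict. We characterize the vertices exactly. We show that the largest possible number of vertices on $n\ge3$ taxa is $(n-1)!\,(H_{n-1}-\frac12)$, where $H_k$ is the $k$th harmonic number, and that the vertices can be listed with polynomial delay. This answers questions of Bernstein and of Yu. The characterization holds in the Bergman fan of every matroid. The vertices can be listed in output-polynomial time for graphic matroids, but not for binary matroids unless $\mathrm{P}=\mathrm{NP}$.

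\smallskip
\noindent\textbf{MSC Classes:} 14T90, 05B35, 68Q25
\end{abstract}

\maketitle

\section{Introduction}

Under a molecular clock, the evolutionary distances among a set of species form an ultrametric. Measured distances rarely do, so one replaces them by an ultrametric that is as close as possible. Chepoi and Fichet \cite{CF} showed how to find one quickly when closeness is measured in the $l^\infty$-norm. The optimum need not be unique, and Bernstein and Long \cite{BL} showed that it can be attained on very many different trees. One therefore wants to know the whole set of optimal ultrametrics.

Tropical convexity is well suited to this task. Ardila and Klivans \cite{AK} identified the space of ultrametrics with the Bergman fan of the complete graph, and Ardila \cite{Ard} extended the method of Chepoi and Fichet to all matroids. Building on this, Bernstein \cite{Ber} showed that the points of a Bergman fan nearest to a given point form a tropical polytope. His main result \cite[Theorems 3.6 and 5.10]{Ber} constructs a finite generating set by sliding nodes down, and shows that every tropical vertex has at most one mobile node.

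That condition is not sufficient. The earlier preprint \cite{BL16} states an algorithm for the vertices themselves, but \cite{Ber} claims only a superset and records their characterization as open. Yu \cite{Yu} proved that the superset is exact for three taxa and can be too large for any greater number. Yu's tool is the tangent hypergraph test of Allamigeon, Gaubert and Goubault \cite{AGG}, which applies to any tropical polyhedron given by inequalities. The paper \cite{Yu} ends by asking for a direct characterization of the vertices in terms of trees, and for an efficient algorithm that generates them.

We answer both questions, with no genericity assumption on the data. Theorem \ref{thm:trees} gives a necessary and sufficient condition that can be read off the tree. Theorem \ref{thm:count} determines the maximum number of vertices for each number of taxa. Theorem \ref{thm:delay} says that the vertices can be listed with polynomial delay.

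Like \cite{Ber}, we work with arbitrary matroids where we can. Theorem \ref{thm:main} is the general characterization, and Theorem \ref{thm:whitney} bounds the number of vertices by a coefficient of the characteristic polynomial. Graphic matroids model data in which some distances are missing, and for these Theorem \ref{thm:graphic} gives an output-polynomial algorithm. Theorem \ref{thm:hard} shows that none exists for binary matroids unless $\mathrm P=\mathrm{NP}$.

Parts of the problem have been studied in other forms. The vertices with no mobile node are minimal ultrametrics above a dissimilarity map, whose structure and number were investigated by Leclerc \cite{Lec}. When the data have ties, listing these vertices includes listing the maximal clique partitions of a graph \cite{MKPR}. This is a case of listing minimal multicuts, which Khachiyan, Boros, Borys, Elbassioni, Gurvich and Makino \cite{KBBEGM} do in incremental polynomial time; see also Kurita and Kobayashi \cite{KK}. We know of no earlier polynomial-delay algorithm for maximal clique partitions, and Proposition \ref{prop:colorings} contains one.

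Section \ref{sec:prelim} collects background. Section \ref{sec:phylo} states the results for ultrametrics, whose proofs come later. We characterize the vertices in Section \ref{sec:vertices}, count them in Section \ref{sec:count}, and list them in Section \ref{sec:list}. Section \ref{sec:data} returns to the biological dataset considered in \cite{Ber}.

\section{Preliminaries on tropical convexity and Bergman fans}\label{sec:prelim}

Let $E$ be a nonempty finite set and let $\one\in\rr^E$ be the all-ones vector. For $y,z\in\rr^E$ and $\lambda\in\rr$, write $y\oplus z$ for the coordinatewise maximum and $\lambda\odot z$ for $z+\lambda\one$. We abbreviate $\{e\in E: y_e<t\}$ to $\{y<t\}$, and similarly for other inequalities. Adding or removing one element of a set is written $S+e$ or $S-e$.

A set $P\subseteq\rr^E$ is \emph{tropically convex} if $y\oplus(\lambda\odot z)\in P$ whenever $y,z\in P$ and $\lambda\le0$. A point $v\in P$ is a \emph{(tropical) vertex} if every such expression for $v$ has $y=v$ or $z=v$. A subset of $P$ \emph{generates} $P$ if every point of $P$ is a finite combination $\bigoplus_i\lambda_i\odot y_i$ of its elements with $\max_i\lambda_i=0$. Every generating set contains every vertex. If $P$ is compact, then its vertices generate it \cite{GK}.

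Throughout, $\calm$ is a loopless matroid on $E$ with closure operator $\cl$; see \cite{Oxl} for matroid theory. We write $G\lessdot F$ when the flat $F$ covers the flat $G$. A vector $w\in\rr^E$ is an \emph{$\calm$-ultrametric} if its maximum on each circuit is attained at least twice. Equivalently, every set $\{w\le t\}$ is a flat, that is,
\begin{equation}\label{eq:closure}
w_e\le\max_{f\in S}w_f\qquad\text{whenever } e\in\cl(S).
\end{equation}
The $\calm$-ultrametrics form the \emph{Bergman fan} $\berg(\calm)$. For $\ell,u\in\rr^E$ put
\[
P(\ell,u)=\{w\in\berg(\calm):\ell\le w\le u\}.
\]
By \eqref{eq:closure}, this set is compact and tropically convex.

For $x\in\rr^E$, let $C(x,\berg(\calm))$ be the set of $\calm$-ultrametrics $l^\infty$-nearest to $x$, and let $q$ be their distance from $x$. There is a largest $\calm$-ultrametric $x^\calm$ with $x^\calm\le x$ \cite{Ard}, and $q=\frac12\|x-x^\calm\|_\infty$ \cite[Lemma 5.4]{Ber}. Hence
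\begin{equation}\label{eq:box}
C(x,\berg(\calm))=P(x-q\one,\,x+q\one)=P(x-q\one,\,x^\calm+q\one).
\end{equation}

The flats of $\calm(K_n)$, the matroid of the complete graph, correspond to the partitions of $[n]=\{1,\dots,n\}$. The $\calm(K_n)$-ultrametrics are the ordinary ultrametrics, with negative values allowed \cite{AK}. In this case $x^\calm_{ab}$ is the minimum, over all paths from $a$ to $b$, of the largest entry of $x$ on the path \cite{CF}.

\section{Results for phylogenetics: vertices among the nearest ultrametrics}\label{sec:phylo}

Fix a \emph{dissimilarity map} $\delta$ on $[n]$, that is, a real function on unordered pairs. Let $q$ be its $l^\infty$-distance from the set of ultrametrics, and let $C(\delta)$ be the set of ultrametrics at that distance.

Each ultrametric $w$ is displayed by a unique rooted tree with leaf set $[n]$ whose internal nodes have at least two children and carry weights that strictly increase toward the root. The value $w(a,b)$ is the weight of the lowest common ancestor of $a$ and $b$. We identify a node with the set of leaves below it.

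\begin{defn}
Let $w\in C(\delta)$. A \emph{fork} of $w$ is an unordered pair $\{A,B\}$ of distinct children of one node. If that node has weight $t$, then the fork is
\begin{enumerate}
\item \emph{mobile} if $t>\delta(a,b)-q$ for all $a\in A$ and $b\in B$,
\item \emph{taut} if $t=\delta(a,b)+q$ for some $a\in A$ and $b\in B$, and
\item \emph{anchored} if the node has children $A=A_0,A_1,\dots,A_k=B$ such that each $\{A_{i-1},A_i\}$ is a taut fork.
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:trees}
An ultrametric $w\in C(\delta)$ is a tropical vertex of $C(\delta)$ if and only if it has no mobile fork, or it has exactly one mobile fork and that fork is anchored.
\end{thm}

This is a special case of Theorem \ref{thm:main}. For a binary tree it says that at most one node can be lowered without leaving $C(\delta)$, and that such a node cannot also be raised.

\begin{ex}
List pairs in the order $12,13,14,23,24,34$. Yu \cite{Yu} considers $\delta=(6,6,5,14,12,9)$, for which $q=4$. The nearest ultrametrics $(10,2,9,10,10,9)$ and $(10,9,1,10,10,9)$ each have a single mobile fork, at the node of weight $9$. In the first it is $\{13,4\}$, which is taut because $\delta(1,4)+q=9$. In the second it is $\{14,3\}$, which is not anchored. So the first is a vertex and the second is not.

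Longer paths of taut forks also occur. If $\delta=(3,2,4,2,4,2)$, then $q=1$ and $(3,3,3,3,3,1)\in C(\delta)$. The root has children $1$, $2$ and $34$, and the only mobile fork is $\{1,2\}$. It is not taut, but it is anchored through $34$. So this ultrametric is a vertex.
\end{ex}

Write $H_k=1+\frac12+\dots+\frac1k$. The next theorem is proved in Section \ref{sec:count}.

\begin{thm}\label{thm:count}
For $n\ge3$, the maximum number of tropical vertices of $C(\delta)$, over all dissimilarity maps $\delta$ on $[n]$, is $(n-1)!\,(H_{n-1}-\frac12)$.
\end{thm}

The first values are $2,8,38,214$. In particular Yu's example, which has eight vertices, is extremal.

Since the output can be this large, running time must be measured against it. A listing algorithm is \emph{output-polynomial} if its total time is polynomial in the combined size of the input and the output. It has \emph{polynomial delay} if the time before the first output, between consecutive outputs, and after the last output is polynomial in the size of the input alone. Inputs are rational, and nothing may be listed twice.

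\begin{thm}\label{thm:delay}
Given a dissimilarity map $\delta$, the tropical vertices of $C(\delta)$ can be listed with polynomial delay.
\end{thm}

The proof is in Section \ref{sec:list}. The polynomial it gives has high degree, and the memory used grows with the output.

\section{Tropical vertices in Bergman fans of matroids}\label{sec:vertices}

We characterize the vertices of $P(\ell,u)$ for arbitrary $\ell$ and $u$. By \eqref{eq:box}, this includes every set of nearest points.

\begin{defn}
Let $v\in P(\ell,u)$. An \emph{atom of $v$ at level $t$} is a set $A=G\setminus\{v<t\}$, where $G$ is a flat with $\{v<t\}\lessdot G\subseteq\{v\le t\}$. It is \emph{mobile} if $\ell_e<t$ for all $e\in A$. It is \emph{anchored} if
\[
A\subseteq\cl\big(\{v<t\}\cup\{u\le t\}\big).
\]
\end{defn}

The atoms at level $t$ partition $\{v=t\}$. A flat containing $\{v<t\}$ either contains such an atom or is disjoint from it.

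\begin{lemma}\label{lem:below}
Let $y,v\in P(\ell,u)$ with $y\le v$. Then $\{e:y_e<v_e\}$ is a union of mobile atoms of $v$.
\end{lemma}
\begin{proof}
Suppose $y_e<v_e=t$, and let $A$ be the atom containing $e$. Then $y<t$ on the set $\{v<t\}+e$, whose closure contains $A$. By \eqref{eq:closure}, $\ell_f\le y_f<t=v_f$ for every $f\in A$.
\end{proof}

\begin{thm}\label{thm:main}
A point $v\in P(\ell,u)$ is a tropical vertex if and only if it has no mobile atom, or it has exactly one mobile atom and that atom is anchored.
\end{thm}
\begin{proof}
Write $P=P(\ell,u)$ and let $\varepsilon>0$ be small. For a mobile atom $A$ at level $t$, let $v^A$ be obtained by lowering $v$ by $\varepsilon$ on $A$. The only possible new sublevel set is the flat $\{v<t\}\cup A$, so $v^A\in P$. If $A'$ is a second mobile atom, then $v=v^A\oplus v^{A'}$ is not a vertex.

Suppose next that $A$ is mobile and not anchored. The flat $G=\cl(\{v<t\}\cup\{u\le t\})$ is contained in $\{v\le t\}$ and is disjoint from $A$. Let $z$ be obtained by raising $v$ by $\varepsilon$ on $\{v\le t\}\setminus G$. The only possible new sublevel set is $G$, and $u>t$ on the raised coordinates, so $z\in P$. All of $A$ is raised, so $v=v^A\oplus((-\varepsilon)\odot z)$ is not a vertex.

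Conversely, assume that $v$ satisfies the condition, and let $v=y\oplus(\lambda\odot z)$ with $y,z\in P$, $\lambda\le0$ and $y\ne v$. By Lemma \ref{lem:below}, $v$ has a mobile atom $A$ on which $y<v$. It is the only mobile atom and it is anchored. Let $t$ be its level, so that $\lambda\odot z$ equals $t$ on $A$. We have $\lambda\odot z\le v$ and $z\le u$. If $\lambda<0$, it follows that $\lambda\odot z<t$ on $\{v<t\}\cup\{u\le t\}$. Then $\lambda\odot z<t$ on $A$ by \eqref{eq:closure}, a contradiction. So $\lambda=0$. Now $z\le v$ with equality on the only mobile atom, and Lemma \ref{lem:below} gives $z=v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trees}]
Take $\calm=\calm(K_n)$, $\ell=\delta-q\one$ and $u=\delta+q\one$. The atoms of $w$ are the sets $\{ab:a\in A,\ b\in B\}$ for forks $\{A,B\}$, and the two notions of mobility agree. A pair $e$ lies in $\{u\le t\}\setminus\{w<t\}$ exactly when $w_e=u_e=t$, and a fork at weight $t$ is taut exactly when its atom contains such a pair. Closure in a graphic matroid is given by connectivity, so the two notions of being anchored also agree.
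\end{proof}

\section{Counting the tropical vertices}\label{sec:count}

For a flat $F$, let $\mu(F)$ be the absolute value of the M\"obius function of the lattice of flats on the interval $[\emptyset,F]$. Let $W_k$ be the sum of $\mu(F)$ over the flats of rank $k$. Up to sign, these sums are the coefficients of the characteristic polynomial.

Given a linear order on $E$, an \emph{NBC set} is an independent set $I$ such that each $e\in I$ is the largest element of $\cl(\{f\in I:f\le e\})$. Subsets of NBC sets are NBC sets. We use two classical facts \cite{Rota,Bjo}. The number of NBC sets with closure $F$ is $\mu(F)$. Also, by Weisner's theorem,
\begin{equation}\label{eq:weisner}
\mu(F)=\sum_{G\lessdot F,\ e\notin G}\mu(G)\qquad\text{for each }e\in F.
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose $\ell^k\le\ell$ and $\ell^k\to\ell$. If each $P(\ell^k,u)$ has at most $N$ vertices, then so does $P(\ell,u)$.
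\end{lemma}
\begin{proof}
We may assume $P(\ell,u)\neq\emptyset$. List the vertices of $P(\ell^k,u)$ as $y_1^k,\dots,y_N^k$, with repetition if needed. Along a subsequence they converge to points $y_1,\dots,y_N$ of $P(\ell,u)$. Any $w\in P(\ell,u)$ can be written as $\bigoplus_i\lambda_i^k\odot y_i^k$ with $\max_i\lambda^k_i=0$. All the points involved lie in one bounded set, so very negative coefficients can be raised to a fixed constant without effect. Along a further subsequence the coefficients converge. Hence $y_1,\dots,y_N$ generate $P(\ell,u)$.
\end{proof}

\begin{thm}\label{thm:whitney}
If $\calm$ has rank $r$, then $C(x,\berg(\calm))$ has at most $W_{r-1}$ tropical vertices.
\end{thm}
\begin{proof}
Put $\ell=x-q\one$ and $u=x^\calm+q\one$. Choose $g$ with $x_g-x_g^\calm=2q$, so that $\ell_g=u_g$. By Lemma \ref{lem:limit}, we may lower the other entries of $\ell$ slightly and assume that all entries of $\ell$ are distinct. Order $E$ by these entries.

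Let $v$ be a vertex of $P(\ell,u)$. The elements $e$ with $v_e=\ell_e$, among them $g$, lie at distinct levels. So each level has at most one immobile atom, and by Theorem \ref{thm:main} at most two atoms. If $A$ is a mobile atom at level $t$, then $\{v\le t\}\setminus A$ is therefore a flat. As $A$ is anchored, this flat does not contain $\{u\le t\}$, so some $h\in A$ has $u_h=t$. If there is no mobile atom, put $h=g$. In both cases $v_h=u_h$. Define
\[
I(v)=\{e:v_e=\ell_e\}\setminus\{h\}.
\]
The set $B=I(v)+h$ has exactly one element in each atom. No level has more than two atoms, so $B$ is a basis and $B\cap\{v\le t\}$ is a basis of $\{v\le t\}$ for every $t$. For $e\in I(v)$ we have
\[
\cl(\{f\in I(v):f\le e\})\subseteq\{v\le\ell_e\}\subseteq\{\ell\le\ell_e\}.
\]
Thus $I(v)$ is an NBC set of size $r-1$.

Suppose $I(v')=I(v)$ for a vertex $v'$. Then $v'=v$ on $I(v)$, and $v'_h\le u_h=v_h$. Each $e\in E$ is spanned by $B\cap\{v\le v_e\}$, so $v'\le v$ by \eqref{eq:closure}. By symmetry $v'=v$. Hence $v\mapsto I(v)$ is injective.
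\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The hyperplanes of $\calm(K_n)$ are the bipartitions $\{A,B\}$ of $[n]$. Give each its weight $\mu=(|A|-1)!\,(|B|-1)!$. The total weight is
\[
\frac12\sum_{k=1}^{n-1}\binom nk(k-1)!\,(n-k-1)!=(n-1)!\,H_{n-1},
\]
and $\mu(E)=(n-1)!$. A hyperplane contains either one or all three edges of a given triangle. By \eqref{eq:weisner} and symmetry, the hyperplanes containing only a specified edge of the triangle have total weight $(n-1)!/2$. So those containing all three have total weight $(n-1)!\,(H_{n-1}-\frac32)$.

\emph{Upper bound.} If $q=0$, then there is one vertex. Assume $q>0$, and keep the notation of the previous proof with $x=\delta$. Write $g=ab$ and $s=\ell_g=u_g$. Since $x_g^\calm<x_g$, a path attaining $x_g^\calm$ has an interior vertex $c$. Then $u\le s$ on the triangle $Z=\{ab,ac,bc\}$. At most $(n-1)!\,(H_{n-1}-\frac32)$ vertices $v$ have $Z\subseteq\cl(I(v))$. We show that there are at most $(n-1)!$ others.

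Let $v$ be a vertex with $Z\not\subseteq\cl(I(v))$. Put
\[
F=\{v\le s\},\qquad I^-=I(v)\cap F,\qquad I^+=I(v)\setminus F.
\]
The flat $F$ contains $Z$, and its largest element is $g$. It contains $h$, since otherwise $F\subseteq\cl(I(v))$. Each $e\in I^+$ is larger than $g$ and is the largest element of the flat $\{v\le v_e\}$. So the union of $I^+$ with any NBC basis of $F$ is an NBC basis of $E$. This union determines both parts, by comparison with $g$. Therefore the sum of $\mu(F)$ over all pairs $(F,I^+)$ that occur is at most $\mu(E)$. It now suffices to show that at most $\mu(F)$ sets $I^-$ occur with a given $F$. Put $U=\{u<s\}$.

First suppose $v_h=s$. If $v$ had a mobile atom $A$, it would be at level $s$, and $\cl(I^-)=F\setminus A$ would contain $g$ but not $Z$. Then $ac,bc\in A$, so the flat $\{v<s\}\cup A$ would contain $g$, which is false. Hence $v$ has no mobile atom and $h=g$. So $I^-$ is an NBC basis of $G=\{v<s\}$, where $G\lessdot F$, $g\notin G$ and $U\subseteq G$. Each such $G$ accounts for at most $\mu(G)$ sets $I^-$.

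Now suppose $v_h<s$, so that $h\in U$ and $g\in I^-$. The flat $G'=\cl(I^--g)$ has corank two in $F$ and contains neither $g$ nor $h$. Its cover $\cl(I^-)$ contains $g$, and so contains neither $ac$ nor $bc$. Hence $\cl(G'+ac)$ and $\cl(G'+bc)$ are covers of $G'$ avoiding $g$. They are distinct, because $ac$ and $bc$ span $g$. Their intersection is $G'$, so one of them avoids $h$; call it $G$. Then $G\lessdot F$, $g\notin G$ and $U\not\subseteq G$. Moreover $G'\lessdot G$, and $G'$ avoids the unique element of $Z\cap G$. Since $I^--g$ is an NBC basis of $G'$, equation \eqref{eq:weisner} shows that each such $G$ accounts for at most $\mu(G)$ sets $I^-$.

No flat $G$ arises in both cases. So \eqref{eq:weisner}, applied to $g\in F$, gives at most $\mu(F)$ sets $I^-$ in all.

\emph{Lower bound.} Let $\delta(1,3)=\delta(2,3)=0$ and $\delta(1,2)=2$, and let the other entries be distinct numbers in $(0,1)$. Then $q=1$. Every subset of $[n]$ with at least two elements contains a unique pair of largest $\delta$-value. Call a binary tree on a subset of $[n]$ \emph{tight} if each internal node separates the largest pair $ab$ below it and has weight $\delta(a,b)-1$. These weights strictly increase toward the root and are at most $1$. They satisfy the bounds $\delta\pm\one$, and no fork is mobile. By induction, the number of tight trees on a set of size $k\ge 2$ is
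\[
\sum_{j=1}^{k-1}\binom{k-2}{j-1}(j-1)!\,(k-j-1)!=(k-1)!.
\]

Take any bipartition $\{A,B\}$ that does not have $1,2$ on one side and $3$ on the other. Join tight trees on $A$ and $B$ by a root of weight $t=1+\min\{\delta(a,b):a\in A,\ b\in B\}$. If $1$ and $2$ are separated, then $t=1$, all other weights are negative, and no fork is mobile. Otherwise $1,2,3$ lie on one side, $t>1$, and the root fork is the only mobile fork and is taut. In both cases the tree displays an element of $C(\delta)$, which is a vertex by Theorem \ref{thm:trees}. These vertices are distinct, and there are $(n-1)!\,H_{n-1}-(n-1)!/2$ of them.
\end{proof}

\section{Listing the tropical vertices}\label{sec:list}

We first reduce the problem to one level at a time. Suppose $P(\ell,u)\ne\emptyset$, and let $t_1>\dots>t_m$ be the distinct numbers occurring in $\ell$ and $u$. Starting from $F_0=E$, we choose flats $F_1,\dots,F_m$ in turn. Given $F_{i-1}$, a \emph{candidate} for $F_i$ is a flat $F$ with
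\[
\{u<t_i\}\subseteq F\subseteq F_{i-1}\cap\{\ell<t_i\}.
\]
The flat $\cl(\{u<t_i\})$ is always a candidate. Indeed, it lies in $F_{i-1}$, and it lies in $\{w<t_i\}\subseteq\{\ell<t_i\}$ for any $w\in P(\ell,u)$.

A candidate $F$ has \emph{type 0} if it is a maximal candidate. It has \emph{type 1} if exactly one of its covers $F^+$ is a candidate and $F^+\subseteq\cl(F\cup\{u\le t_i\})$. In that case $F^+$ has type 0, since a larger candidate would contain a second cover of $F$.

\begin{lemma}\label{lem:levels}
Setting $F_i=\{v<t_i\}$ gives a bijection from the vertices $v$ of $P(\ell,u)$ to the sequences $F_1,\dots,F_m$ of successive candidates in which at most one term has type 1 and all others have type 0.
\end{lemma}
\begin{proof}
Every level $t$ of a vertex $v$ has an immobile or an anchored atom. In the first case $t$ is an entry of $\ell$. In the second, $\{u\le t\}\not\subseteq\{v<t\}$, so $t$ is an entry of $u$. The points of $P(\ell,u)$ with entries among the $t_i$ correspond to sequences of candidates, with $v=t_i$ on $F_{i-1}\setminus F_i$. The mobile atoms at level $t_i$ correspond to the covers of $F_i$ that are candidates. Now apply Theorem \ref{thm:main}.
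\end{proof}

The initial segments of these sequences form a search tree of depth $m\le2|E|$. Every node of depth less than $m$ has a child of type 0, so the leaves are exactly the vertices. It remains to list the children of a node. For $K_n$ this is a coloring problem, which we now set up.

\begin{defn}
Let $\Gamma$ and $R$ be graphs on the same vertex set $V$. A \emph{partial coloring} is a family of disjoint nonempty independent sets of $\Gamma$, called \emph{classes}. It is a \emph{coloring} if the classes cover $V$. Two disjoint sets \emph{touch} if an edge of $\Gamma$ joins them. The \emph{link graph} of a partial coloring is obtained from $R$ by making each class a clique. Two classes are \emph{linked} if they lie in one component of this graph.

A partial coloring is \emph{complete} if every two classes touch. A coloring is \emph{admissible} if it is complete, or if exactly one pair of classes fails to touch and those two classes are linked.
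\end{defn}

\begin{prop}\label{prop:colorings}
Given $\Gamma$ and $R$, the admissible colorings can be listed with polynomial delay.
\end{prop}

If $R$ has no edges, the admissible colorings are the complete ones. These are the maximal clique partitions of the complement of $\Gamma$.

We produce new colorings from known ones by two rules. The first is a local move, used in the manner of the proximity search of Conte and Uno \cite{CU}. The second combines parts of two known colorings, and is reminiscent of the join step in the Apriori algorithm \cite{AS}.

Let $\sigma$ be a coloring. Let $S$ be an independent set with $1\le|S|\le4$, and let $C$ be a class of $\sigma$ or the empty set. Let $N$ be the set of vertices of $C$ with a $\Gamma$-neighbor in $S$. The coloring $\sigma[S,C]$ is obtained by removing $S$ from all classes, replacing what is left of $C$ by the two classes $(C\setminus N)\cup S$ and $N$, and discarding empty sets. For any coloring $\sigma$, let $\kappa(\sigma)$ be the complete coloring obtained by repeatedly merging the lexicographically first pair of classes that do not touch.

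\begin{defn}\label{defn:closed}
Let $\calk$ be a set of admissible colorings. A \emph{fragment} of $\calk$ is a partial coloring obtained by deleting two classes from a complete member of $\calk$. We call $\calk$ \emph{closed} if it satisfies the following two rules.
\begin{enumerate}
\item[(a)] If $\sigma\in\calk$, then $\calk$ contains every $\kappa(\sigma[S,C])$, and every $\sigma[S,C]$ that is admissible.
\item[(b)] Let $\pi$ be an admissible coloring, and let $\alpha,\beta$ be disjoint sets of three classes of $\pi$. If $\pi\setminus\alpha$ and $\pi\setminus\beta$ are fragments of $\calk$, then $\pi\in\calk$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:closed}
A nonempty closed set $\calk$ contains every admissible coloring.
\end{lemma}
\begin{proof}
Let $A$ be a class of a partial coloring. Another class $C$ is \emph{private} to $p\in A$ if $p$ is the only vertex of $A$ that touches $C$. No class is private to two vertices of $A$. Suppose $C$ is private to $p$ and $D$ is private to another vertex of $A$. Then $C\cup(A-p)$ and $D+p$ are independent. To \emph{dissolve $A$ into $C,D$} is to replace $A,C,D$ by these two sets. If all pairs of classes not involving $A$ touch, then the result is complete.

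\emph{Complete colorings.} Call a partial coloring $\tau$ \emph{good} if there is some $\sigma\in\calk$ such that each class of $\tau$ lies in a class of $\sigma$, and \emph{bad} otherwise. When $\tau$ is complete, its classes lie in distinct classes of $\sigma$. In particular, a good complete coloring belongs to $\calk$. Enlarging the classes of a bad partial coloring leaves it bad. A good complete partial coloring $\tau$ stays good and complete under each of the following operations.
\begin{enumerate}
\item[(G1)] Add uncolored vertices to a class, keeping it independent.
\item[(G2)] Add a new class that has a \emph{seed}, meaning a nonempty subset of at most four vertices that touches every other class.
\end{enumerate}
For (G1), it is enough to add one vertex $w$ to a class $K$, where $K\subseteq C\in\sigma$. No vertex of $K$ is adjacent to $w$, and no other class of $\tau$ meets $C$. So $\kappa(\sigma[\{w\},C])$ shows that the result is good. For (G2), add a seed $S$ using $\kappa(\sigma[S,\emptyset])$, and then apply (G1).

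Suppose some complete partial coloring is bad, and let $k$ be the least number of classes in one. The empty partial coloring is good, so $k\ge1$. By (G2), no class of a bad complete partial coloring with $k$ classes has a seed. Hence $k\ge6$, and each such class has at least five vertices. Choose such a partial coloring $\tau$ and two of its classes $A,B$ so that the other classes cover as many vertices as possible. Subject to this, make $|A|+|B|$ as small as possible.

By the first choice, each uncolored vertex $w$ touches every class other than $A$ and $B$. It also touches $A$. Otherwise we could add $w$ to $A$, and then $w$ together with a vertex of $A$ touching $B$ would be a seed. In the same way $w$ touches $B$.

By the second choice and (G1), deleting any vertex of $A\cup B$ destroys completeness. So every vertex of $A\cup B$ has a private class. Since $|A|,|B|\ge5$, we can choose classes $C,D\neq B$ private to distinct vertices of $A$, and then classes $C',D'\notin\{A,C,D\}$ private to distinct vertices of $B$. Obtain $\tau_A$ from $\tau$ by dissolving $A$ into $C,D$, and obtain $\tau_B$ from $\tau$ by dissolving $B$ into $C',D'$. Both are complete with $k-1$ classes, so both are good.

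Partition the uncolored vertices into $\gamma=\{J_1,J_2,\dots\}$, taking each $J_i$ to be a maximal independent subset of those that remain. Any vertex of $J_i$ touches $J_1,\dots,J_{i-1}$ and all classes of $\tau$, $\tau_A$ and $\tau_B$. By (G2), the complete colorings $\tau_A\cup\gamma$ and $\tau_B\cup\gamma$ are good, so they lie in $\calk$. Rule (b), with $\alpha=\{A,C,D\}$ and $\beta=\{B,C',D'\}$, now puts the complete coloring $\tau\cup\gamma$ in $\calk$. Thus $\tau$ is good, a contradiction. So $\calk$ contains all complete colorings.

\emph{Other admissible colorings.} Suppose $\pi\notin\calk$ is admissible, and let $A,B$ be its two classes that do not touch. Choose $\pi$ with $|A|+|B|$ least. Take a shortest path from $A$ to $B$ in the link graph, with ends $a\in A$ and $b\in B$. It uses only edges of $R$ and pairs inside the other classes. So it still links the classes of $a$ and $b$ after any relocation of the remaining vertices of $A\cup B$.

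We claim that no set $S$ with $a\in S\subseteq A$ and $|S|\le4$ touches all classes other than $A$ and $B$. Suppose one does. Merging $A$ and $B$ gives a complete coloring $\sigma$, which lies in $\calk$. For each $A'$ with $S\subseteq A'\subseteq A$, replacing $A,B$ by $A'$ and $(A\cup B)\setminus A'$ gives an admissible coloring. The one with $A'=S$ is $\sigma[S,\emptyset]$, and rule (a) lets us enlarge $A'$ one vertex at a time. This gives $\pi\in\calk$, a contradiction.

By the claim, $|A|\ge5$, and each $w\in A-a$ fails to touch some class $K\notin\{A,B\}$. If $w$ had no private class, then moving $w$ to $K$ would give an admissible coloring $\pi'$. By minimality $\pi'\in\calk$, and then $\pi=\pi'[\{w\},A-w]\in\calk$. So at least four vertices of $A$ have private classes, and likewise for $B$. None of these classes is $A$ or $B$. Choose four distinct classes such that $C,D$ are private to distinct vertices of $A$, and $C',D'$ to distinct vertices of $B$. Dissolving $A$ into $C,D$ gives a complete coloring, and so does dissolving $B$ into $C',D'$. Both lie in $\calk$, so rule (b) gives $\pi\in\calk$, a contradiction.
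\end{proof}

Applying rule (b) to all pairs of fragments would take time quadratic in the output. We avoid this by indexing the fragments so that only successful pairs are examined.

\begin{proof}[Proof of Proposition \ref{prop:colorings}]
A \emph{sketch} is a set of three disjoint nonempty independent sets, each of size at most five. It is a sketch \emph{of} a triple of classes if it consists of one subset of each. Let $\rho$ be a partial coloring, and let $s,s'$ be sketches such that $\rho,s,s'$ cover disjoint sets of vertices. Consider the nine pairs formed by a member of $s$ and a member of $s'$. Call $s,s'$ \emph{compatible over $\rho$} if all nine pairs touch, or if eight do and the ninth is linked in $\rho\cup s\cup s'$.

Let $\pi=\rho\sqcup\alpha\sqcup\beta$ be a coloring with $|\alpha|=|\beta|=3$ such that $\rho\cup\alpha$ and $\rho\cup\beta$ are complete. Then $\pi$ is admissible if and only if $\alpha$ and $\beta$ have sketches that are compatible over $\rho$. One direction holds because enlarging classes preserves touching and linking. For the other, keep the ends of one edge for each of the nine pairs that touches. This uses between one and three vertices of each of the six classes. If one pair does not touch, also keep the vertices of these classes on a shortest path linking it. That path has at most two vertices in any class.

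The algorithm starts with $\calk=\{\kappa(\sigma_0)\}$, where $\sigma_0$ is the coloring by singletons. It stores $\calk$, the fragments seen so far, and a table of initially empty lists $\Lambda(\rho,Y,s)$. All are kept in tries, so each lookup or insertion takes time polynomial in $|V|$. Whenever a coloring is generated, it is inserted in $\calk$ if it is new.

Each member of $\calk$ is processed once. We generate the polynomially many colorings required by rule (a). If the member is complete, we also treat each of its fragments $\phi$ that has not been seen before. Let $Y'$ be the set of vertices not colored by $\phi$. For each decomposition $\phi=\rho\sqcup\alpha$ with $|\alpha|=3$, and each sketch $s$ of $\alpha$, do the following.
\begin{enumerate}
\item Append $\alpha$ to $\Lambda(\rho,\bigcup\alpha,s)$.
\item For each sketch $s'$ inside $Y'$ that is compatible with $s$ over $\rho$, and each $\beta$ in $\Lambda(\rho,Y',s')$, generate $\rho\cup\alpha\cup\beta$.
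\end{enumerate}
By the previous paragraph, every coloring generated is admissible. Every coloring required by rule (b) is generated when the later of its two fragments is treated. So $\calk$ is closed when the algorithm ends, and by Lemma \ref{lem:closed} it consists of all admissible colorings.

Apart from running through the lists in (2), processing a member of $\calk$ takes polynomial time. Charge each step through a list to the coloring that it generates. Each fragment is treated only once, so a coloring is charged at most once for each choice of $(\alpha,\beta,s,s')$ within it. There are polynomially many such choices. Hence there is a polynomial $p$ such that, at every moment after initialization, the number of steps taken is at most $p(|V|)\,|\calk|$.

Finally we buffer the output in the standard way. Print the $j$th member of $\calk$ after $j\,p(|V|)$ steps, when it has certainly been found, and print all remaining members when the computation ends. This gives polynomial delay.
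\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:delay}]
Compute $q$, and let $\ell=\delta-q\one$ and $u=\delta+q\one$. At a node $F_1,\dots,F_{i-1}$ of the search tree, let $V$ be the set of blocks of the partition $\cl(\{u<t_i\})$. Join two blocks in $\Gamma$ if some pair between them lies outside $F_{i-1}\cap\{\ell<t_i\}$. Join them in $R$ if some pair between them lies in $\{u\le t_i\}$.

The candidates are then the colorings, and a candidate cover merges two classes that do not touch. So the candidates of type 0 are the complete colorings, and those of type 1 are the other admissible colorings. If type 1 has already been used, delete all edges of $R$. In either case Proposition \ref{prop:colorings} lists the children of the node with polynomial delay. A depth-first traversal asks for a next child $O(m)$ times between consecutive leaves, and $m=O(n^2)$. Lemma \ref{lem:levels} completes the proof.
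\end{proof}

We turn to other matroids. Given a graph and a set of pairs of its vertices, a \emph{multicut} is a set of edges whose removal separates each pair. The inclusion-minimal multicuts can be listed in output-polynomial time \cite{KBBEGM}.

\begin{thm}\label{thm:graphic}
Given a loopless graph $G$ with edge set $E$ and $x\in\mathbb{Q}^E$, the tropical vertices of $C(x,\berg(\calm(G)))$ can be listed in output-polynomial time.
\end{thm}
\begin{proof}
The search tree has at most $m+1$ times as many nodes as leaves. So it suffices to list the children of a node in time polynomial in the input and their number $N$. Restrict $G$ to $F_{i-1}$ and contract $\cl(\{u<t_i\})$. The candidates of type 0 are the complements of the minimal multicuts in the subgraph of edges with $\ell_e<t_i$, where the pairs to be separated are the ends of the other edges. These can be listed by \cite{KBBEGM}.

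Suppose type 1 is still allowed. For a candidate $F^+$ of type 0, call two vertices $a\neq b$ in a component $K$ of $F^+$ \emph{eligible} if they are joined by a path made of edges in $\{u\le t_i\}$ and edges of $F^+$ outside $K$. For each $F^+$ and each eligible pair, list all flats $F$ obtained from $F^+$ by removing a minimal $a$--$b$ cut of $K$, and keep those of type 1. Every candidate of type 1 appears. Indeed, its candidate cover merges two components, and the ends of a shortest path between them in $F\cup\{u\le t_i\}$ are eligible.

Each listed $F$ is a candidate with $F\lessdot F^+\subseteq\cl(F\cup\{u\le t_i\})$. If it does not have type 1, then it has a second candidate cover. That cover lies in a candidate $F^\circ\ne F^+$ of type 0, and $F=F^+\cap F^\circ$. So each list has at most $N$ entries. The number of lists is at most $N$ times the number of pairs of vertices, and duplicates can be removed at the end.
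\end{proof}

We do not know whether polynomial delay is possible for all graphs. For represented matroids, listing the maximal flats that avoid a given set is hard \cite{KBBEGM}. To obtain the same conclusion for vertices, we need a reduction that also keeps the candidates of type 1 few.

\begin{thm}\label{thm:hard}
Unless $\mathrm P=\mathrm{NP}$, no output-polynomial algorithm lists the tropical vertices of $C(x,\berg(\calm))$ when $\calm$ is given by a matrix over $\mathbb F_2$ and $x\in\{0,2\}^E$.
\end{thm}
\begin{proof}
Satisfiability is NP-complete for CNF formulas in which each variable occurs at most three times \cite{Tov}. Take such a formula in variables $z_1,\dots,z_p$, with at least one clause and with no clause containing a variable twice. For each $i$, let $V_i$ be a vector space over $\mathbb F_2$ with basis $a_i,\bar a_i,d_i$, and put
\[
A_i=\{a_i,\ a_i+d_i,\ \bar a_i,\ \bar a_i+d_i\}.
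\]
This is a circuit of size four. It has twelve flats, each covering at most six others. Its flats that span $d_i$ are $\{a_i,a_i+d_i\}$, $\{\bar a_i,\bar a_i+d_i\}$ and $A_i$.

For a clause $c$, let $b_{c,i}$ be $\bar a_i$ if $z_i\in c$, $a_i$ if $\neg z_i\in c$, and $d_i$ otherwise. Put $b_c=\sum_ib_{c,i}$ in the direct sum of the $V_i$. Let $\calm$ have one element for each vector in $A=\bigcup_iA_i$, and one further element $b_c$ for each clause. Let $x$ be $0$ on $A$ and $2$ on the $b_c$. Since $A$ spans, $x^\calm=0$ and $q=1$. So we may take $\ell=x-\one$ and $u=\one$. By Lemma \ref{lem:levels}, the vertices correspond to the candidates $X$ for $F_1$ of type 0 or 1.

A candidate is a union $X=\bigcup_iX_i$ of flats $X_i$ of the $A_i$ such that each clause $c$ has a \emph{witness}, meaning an index $i$ for which $X_i$ does not span $b_{c,i}$. Some candidate spans every $d_i$ if and only if the formula is satisfiable. Given such a candidate, make $z_i$ true exactly when $a_i\in X_i$; then each witness gives a true literal. Given a satisfying assignment, take $X_i=\{a_i,a_i+d_i\}$ for true variables and $X_i=\{\bar a_i,\bar a_i+d_i\}$ for false ones.

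Suppose the formula is unsatisfiable, and let $X$ be a maximal candidate. Some $X_i$ does not span $d_i$, so $i$ is a witness for all but at most three clauses. Hence four indices suffice to witness all clauses, and by maximality $X_j=A_j$ for every other $j$. There are thus at most $(12p)^4$ candidates of type 0. Each covers at most $6p$ flats, so there are at most $(12p)^4(6p+1)$ vertices.

Now run an output-polynomial algorithm for the polynomial time allowed for an output of that size. If it does not finish, the formula is satisfiable. If it does, the formula is satisfiable exactly when $\{v<1\}$ spans every $d_i$ for some listed vertex $v$.
\end{proof}

\section{Example on a biological dataset}\label{sec:data}

Section 6 of \cite{Ber} tabulates Sarich's immunological distances \cite{Sar} among dog, bear, raccoon, weasel, seal, sea lion, cat and monkey. It gives twenty generators for the set of nearest ultrametrics, and Yu \cite{Yu} observed that they are not all vertices. Lemma \ref{lem:levels} produces the vertices by hand.

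Here $q=9$. In every vertex, bear ($B$), raccoon ($R$), seal ($S$) and sea lion ($L$) form a subtree, which is joined in turn by dog, weasel, cat and monkey. If only type 0 is used, these four joins have weights $41,42,89,143$. With weights written as subscripts, the subtree is then one of
\[
((B,R)_{17},(S,L)_{15})_{35},\qquad (R,(B,(S,L)_{15})_{24})_{35},\qquad (R,(L,(B,S)_{20})_{24})_{35}.
\]
Using type 1 at level $43$, $93$ or $145$ raises the join of weasel, cat or monkey to that level. This gives nine more vertices. Using type 1 at level $38$ or $33$ leaves the four joins unchanged and gives the subtrees
\begin{gather*}
((B,R)_{17},(S,L)_{15})_{38},\qquad ((B,R)_{17},(S,L)_{33})_{35},\\
(R,(L,(B,S)_{20})_{33})_{35},\qquad (R,(S,(B,L)_{24})_{33})_{35}.
\end{gather*}
No other level has a candidate of type 1, so the polytope has exactly sixteen tropical vertices.

\end{document}
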